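# Horizon-Free Algorithms for Multistage Robust Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

In multistage robust covering, the set of demands that may have to be covered shrinks from day to day while prices rise. Gupta, Nagarajan and Vazirani gave approximation algorithms for the case where each day's uncertainty is a cardinality bound. For network problems their ratios grow with the number of days $T$.

We allow an *arbitrary matroid on each day*, and we remove the dependence on $T$. If prices grow geometrically, or if the matroids are nested, we obtain randomized $O(1)$-approximations for Steiner tree, Steiner forest and minimum cut, and an $O(\log m+\log n)$-approximation for set cover. Every covering problem with an $\alpha$-competitive online algorithm gets an $O(\alpha)$-approximation. In general we lose a polynomial in the number of matroids imposed while prices double, and such a loss is necessary. Randomization is necessary too: efficient deterministic strategies can be forced to lose $\Omega(T)$. The main tool is a theorem that partitions a set into independent sets of any number of matroids in one nested hierarchy.

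## 1 Introduction

Consider an operator who must eventually connect some of $n$ potential customers to a network. On each day $t$ she learns a set $A_t\subseteq A_{t-1}$ of customers who remain candidates, and links cost $\lambda_t$ times their original price. In advance she knows only a family $\Omega_t$ to which $A_t$ will belong. Next month a quota will bind in each region, the month after that a quota on each kind of contract, and so on. What should she build, and when?

Gupta, Nagarajan and Vazirani [GNV13] studied the case $\Omega_t=\{A:|A|\le k_t\}$. They obtained the ratio $O(\log m+\log n)$ for set cover with $m$ sets, and $O(\min\{T,\log n,\log\lambda_T\})$ for Steiner tree, Steiner forest and minimum cut. They conjectured that the latter can be made constant. Their strategies are *thrifty*, meaning that they buy on only two days. They also showed that thrifty strategies lose a polynomial factor already for bounds of the form $|A_t\cap P_t|\le k_t$. This left open whether multistage covering can be approximated well beyond cardinality bounds, and whether a long horizon has to cost anything.

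Here is the general problem. There is a set $U$ of $n\ge2$ *requirements* and a set of *items* with nonnegative costs $c$. Each requirement is *covered* by an upward-closed family of item sets. The prices are $1=\lambda_0\le\lambda_1\le\dots\le\lambda_T$. A scenario sequence is a chain $U=A_0\supseteq A_1\supseteq\dots\supseteq A_T$ with $A_t\in\Omega_t$, where each $\Omega_t$ is closed under taking subsets. On day $t$ a strategy sees $A_t$ and may buy items at $\lambda_t$ times their cost. In the end it must cover $A_T$.

Strategies may be randomized. The cost of a strategy is the maximum, over scenario sequences fixed in advance, of its expected payment. We write $\mathsf{Opt}$ for the least possible cost, which is at most the deterministic optimum.

Put day $t$ in *epoch* $\ell(t):=\lceil\log_2\lambda_t\rceil$. For each epoch, we assume that the intersection of its families $\Omega_t$ is given as an intersection of matroids, each defined on a subset of $U$ by an independence oracle. The *overlap* $p\ge1$ bounds the number of matroids in one epoch that involve the same requirement. We have $p=1$ in each of the following cases, for any $T$:

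- the $\Omega_t$ are arbitrary, unrelated matroids and $\lambda_{t+1}\ge2\lambda_t$;
- the $\Omega_t$ are matroids with $\Omega_1\supseteq\Omega_2\supseteq\cdots$ (for example, the bounds of [GNV13]), and the prices are arbitrary;
- the constraints are $|A_t\cap P_t|\le k_t$ for a laminar family $\{P_t\}$, and the prices are arbitrary.

Unrelated matroids with daily inflation at least $1+\delta$, where $\delta\le1$, give $p=O(1/\delta)$.

**Our Results.** Throughout, $\mathrm{poly}(p)$ is a fixed polynomial that does not depend on $n$, $T$ or the prices.

**Theorem 1.1.** *Multistage robust covering with overlap $p$ has polynomial-time randomized algorithms with the following approximation ratios:*

1. *$\mathrm{poly}(p)$ for rooted Steiner tree, Steiner forest and minimum cut;*
2. *$\mathrm{poly}(p)\cdot(\log m+\log n)$ for set cover;*
3. *$\mathrm{poly}(p)\cdot\alpha$ for any covering problem with a polynomial-time $\alpha$-competitive online algorithm, deterministic or randomized.*

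*Deterministic strategies can be computed, in randomized polynomial time, at the loss of a further factor $O(p\log n)$.*

The strategies are simple. They make one bulk purchase on day 0. Each requirement is then inspected once, on a date drawn in advance, and is covered if it is still active.

The difficulty lies in the lower bound on $\mathsf{Opt}$. The adversary must obey $T$ different matroids and still keep the strategy guessing. Sampling at random and discarding conflicts loses a constant fraction of the requirements in every epoch. The following theorem lets us lose none of them.

**Theorem 1.2 (Nested partitions).** *Let $M_1,M_2,\dots$ be finitely many matroids on subsets of a finite set $S$, and let $M_j$ have an integer level $d_j\ge0$. Suppose that the ground set of $M_j$ is a union of $2^{d_j}$ independent sets, and that each element belongs to at most $p$ matroids of each level. Then there is an $H=O(\log 2p)$ and a labeling of $S$ by binary strings such that, for every $j$, any set of elements of $M_j$ whose labels agree in the first $d_j+H$ bits is independent in $M_j$.*

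The offset $H$ does not depend on the number of levels. Its order is optimal: take $p+1$ elements and a rank-one matroid on each pair.

We obtain several further results.

- The conjecture of [GNV13] follows as a special case (see the remark in Section 2).
- Theorem 1.1 extends to demands that arrive along the way. Our approach also gives constant factors for multistage *stochastic* problems with independent demands and any number of stages. Both directions were raised in [GNV13], and we treat them in Appendix A.
- The ratio $p^{1/2-\varepsilon}$ is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and efficient deterministic strategies can be forced to lose $\Omega(T)$ even when $p=1$ (Appendix B).

The constants hidden in Theorem 1.2 are very large, and we do not determine the right exponent of $p$.

**Related Work.** Approximation algorithms for two-stage robust covering began with Dhamdhere et al. [DGRS05]. Cardinality bounds were introduced by Feige et al. [FJMM07] and studied further in [KKMS08, GNR14]. Gupta, Nagarajan and Ravi [GNR16] treated matroid and knapsack uncertainty in two stages. Their strategies are deterministic, and their ratios scale with the competitive ratio of a deterministic online algorithm, which is logarithmic for Steiner problems. The multistage stochastic algorithms of [SS05, GPRS05] allow correlated demands but are designed for a constant number of stages.

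With a single level, Theorem 1.2 is a statement about coloring a matroid intersection, for which sharper bounds are known [ABGK24, AMPSZ26]. What is new is that the colorings of all levels refine one another with no accumulating loss. Our proof combines the iterative refinement method of Linhares et al. [LOSZ18] with a count in the style of Beck and Fiala [BF81]. Other borrowed ideas are credited where they are used.

**Notation.** Let $f(S)$ be the least cost of covering $S\subseteq U$, and let $x(S)=\sum_{i\in S}x_i$. For $y\in[0,1]^U$, the random set $R(y)$ contains each $i$ independently with probability $y_i$.

A matroid $M$ with rank function $r$ has the polytope $\mathcal P(M)=\{x\ge0:x(X)\le r(X)\ \forall X\}$. A matroid places no restriction on elements outside its ground set. The *density* of a set $B$ in a loopless matroid is the maximum of $|X|/r(X)$ over nonempty subsets $X$ of $B$ within the ground set. For an integer $k$, the matroid union theorem says that $B$ has density at most $k$ exactly when it is a union of $k$ independent sets. These sets form a matroid, the *$k$-fold union*.

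## 2 Multistage Robust Covering

This section reduces the multistage problem to a static one. Let $M_j$ range over the matroids of all epochs, with ground set $U_j$ and epoch $\ell_j$. A loop of any $M_j$ never has to be covered, so we delete all loops. Define
$$Q:=\{y\in[0,1]^U:\ y|_{U_j}\in 2^{\ell_j}\,\mathcal P(M_j)\text{ for all }j\}.$$
Call $S\subseteq U$ *admissible* if its density in every $M_j$ is at most $4p\,2^{\ell_j}$, and set
$$\mu:=\max\{f(S):S\text{ admissible}\}.$$

A *plan* consists of item sets $F$ and $(F_i)_{i\in U}$ such that $F\cup F_i$ covers $i$. A *mixed plan* $\pi$ is an explicitly listed distribution over plans. Its value at $y$ is
$$\mathrm{val}(\pi,y):=\mathbb E_\pi\Big[c(F)+\sum_i y_i\,c(F_i)\Big].$$
An *$\alpha$-planner* is a randomized polynomial-time algorithm that, given $y\in Q$, returns a mixed plan whose value at $y$ has expectation at most $\alpha\mu$.

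**Theorem 2.1.** *An $\alpha$-planner yields a $\mathrm{poly}(p)\cdot\alpha$-approximation algorithm. It also yields a deterministic strategy whose worst-case cost, in expectation over the preprocessing, is within a further factor $O(p\log n)$.*

Sections 4–7 supply the planners, and so complete the proof of Theorem 1.1. The proof of Theorem 2.1 rests on two lemmas.

**Lemma 2.2.** $\mu\le\mathrm{poly}(p)\cdot\mathsf{Opt}$.

**Lemma 2.3.** *Given an $\alpha$-planner, we can compute a mixed plan $\pi$ with $\mathbb E[\max_{y\in Q}\mathrm{val}(\pi,y)]\le2\alpha\mu$.*

We first show how the lemmas give the algorithm. Take $\pi$ from Lemma 2.3 and put $w_i:=\mathbb E_\pi\, c(F_i)$. Let $h_j(u)$ be the maximum $u$-weight of an independent set of $M_j$. By LP duality,
$$\max_{y\in Q}w\cdot y=\min\Big\{w^0(U)+\sum_j2^{\ell_j}h_j(w^j)\Big\},\tag{1}$$
where the minimum is over decompositions $w=w^0+\sum_jw^j$ into nonnegative vectors with $w^j$ supported on $U_j$. The ellipsoid method finds an optimal decomposition. The strategy is as follows.

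> Draw a plan from $\pi$. Independently of it, assign each requirement $i$ to index $j$ (possibly $0$) with probability $w^j_i/w_i$. If $w_i=0$, assign $i$ to $0$.
>
> On day 0, buy $F$, and buy $F_i$ for every $i$ assigned to $0$.
>
> On the last day of epoch $\ell_j$, buy $F_i$ for every $i$ that is assigned to $j$ and is still active.

**Proof of Theorem 2.1.** A requirement in $A_T$ is active on its date, so the strategy is feasible. Fix a scenario sequence. The set $A$ that is active on the last day of epoch $\ell_j$ is independent in $M_j$. The expected payment for index $j$ is therefore at most $2^{\ell_j}w^j(A)\le2^{\ell_j}h_j(w^j)$. By (1), the total is at most $\max_{y\in Q}\mathrm{val}(\pi,y)$. Lemmas 2.2 and 2.3 give the first claim.

For the second claim, the matroids with $2^{\ell_j}\ge n$ are redundant in $Q$ and can be left out of (1). Then each $w_i$ has $O(p\log n)$ shares, and we assign $i$ to its largest share. Draw $O(\log n)$ plans, buy all their sets $F$, and use the cheapest of their sets $F_i$ for each $i$. With probability at least $1/2$, we get $c(F_i)\le2w_i$ for every $i$ and a bulk purchase of cost $O(\log n)\,\mathbb E_\pi c(F)$. Repeat until this happens. On every sequence, the payment for index $j$ is now $O(p\log n)\,2^{\ell_j}h_j(w^j)$, and similarly for index $0$. ∎

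**Proof of Lemma 2.2.** Let $S$ be admissible, and let $\kappa=\lceil\log_24p\rceil$. Apply Theorem 1.2 to the matroids restricted to $S$, with levels $\ell_j+\kappa$. Put $D_0=0$, and $D_t=\ell(t)+\kappa+H$ for $t\ge1$.

For a string $b\in\{0,1\}^{D_T}$ and $t\ge1$, let $A_t(b)$ consist of the elements of $S$ whose labels agree with $b$ in the first $D_t$ bits. These sets are nested, and $A_t(b)$ is independent in all matroids of epoch $\ell(t)$. So they form a scenario sequence.

Fix the coins of an optimal strategy, and let $\phi_t(b)$ be its purchase on day $t$ of this sequence. It depends only on the first $D_t$ bits of $b$. Every element of $S$ lies in some $A_T(b)$, so the union of all the $\phi_t(b)$ covers $S$. For uniformly random $b$ this gives
$$f(S)\le\sum_t2^{D_t}\,\mathbb E_b\,c(\phi_t(b))\le2^{\kappa+H+1}\,\mathbb E_b\sum_t\lambda_t\,c(\phi_t(b)).$$
Averaging over the coins, $f(S)\le2^{\kappa+H+1}\,\mathsf{Opt}$. ∎

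**Proof of Lemma 2.3.** The vector $(1/n,\dots,1/n)$ lies in $Q$. Run the planner on it, draw a plan, and set $G_i=F\cup F_i$ and $\gamma=\max_ic(G_i)$. Then $\mathbb E\gamma\le n\alpha\mu$. In all later plans, replace $F_i$ by $G_i$ whenever that is cheaper. The value of such a plan is an affine function of $y$ whose gradient has norm at most $\gamma\sqrt n$. The diameter of $Q$ is at most $\sqrt n$.

Run projected online gradient ascent on $Q$ for $N=n^4$ rounds. In round $s$, call the planner at the current point $y_s$, obtain $\pi_s$, and use $\mathrm{val}(\pi_s,\cdot)$ as the payoff. The regret is at most the diameter times the gradient bound times $\sqrt N$, for every sequence of payoffs [Z03]. Hence the average $\pi$ of the $\pi_s$ satisfies
$$\max_{y\in Q}\mathrm{val}(\pi,y)\le\frac1N\sum_s\mathrm{val}(\pi_s,y_s)+\frac\gamma n.$$
Each of the two terms has expectation at most $\alpha\mu$. ∎

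**Remark (cardinality bounds).** Suppose the constraints are $|A_t|\le k_t$. Then the only constraint of $Q$ besides the cube is $y(U)\le k^*:=\min_t2^{\ell(t)}k_t$. One matroid suffices in (1), so our strategy is thrifty.

In this case no randomness is needed. All sets of size at most $k^*$ are admissible. So the two-stage instance with bound $k=\min\{k^*,n\}$ and no inflation has optimum at most $\mu=O(\mathsf{Opt})$. On that instance, the Steiner and cut algorithms of [GNV13] make a day-0 purchase of cost $O(\mu)$, after which any one requirement costs $O(\mu/k)$. Cover the active requirements on the day that attains $k^*$, or all requirements on day 0 if $k^*\ge n$. This costs $O(\mu)$ and proves their conjecture. For their unrooted Steiner tree, where we may assume $k_t\ge2$, fix any root, add it to every scenario, and apply Lemma 2.2 with the bounds $k_t-1\ge k_t/2$.

**Sampling an Admissible Set.** To analyze planners, we need to turn a point $y\in Q$ into an admissible set. We use a form of contention resolution [CVZ14]; see [AGP+25] for related bounds on unions of a single matroid.

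Examine the requirements one at a time, in an order that may depend on earlier coin tosses. When $i$ is examined, it first receives a weight $v_i\ge0$ that is no larger than any earlier weight. It then joins the set $R$ with probability $y_i$. Call $i$ *blocked* if, for some $j$, it is spanned by the earlier members of $R$ in the $4p2^{\ell_j}$-fold union of $M_j$. The set $R'$ of unblocked members of $R$ is always admissible.

**Lemma 2.4.** $\mathbb E\,v(R')\ge\frac12\,\mathbb E\sum_iy_iv_i$.

**Proof.** Fix $\theta\ge0$ and stop just before tossing the coin of the first element with weight at most $\theta$. Let $X$ be the set of elements whose coins were tossed. We show that the expected number of blocked members of $R\cap X$ is at most $\frac12\mathbb E\,y(X)$. Since $\mathbb E|R\cap X|=\mathbb E\,y(X)$, integrating over $\theta$ then proves the lemma.

Fix $j$, let $r$ be the rank function of $M_j$, and put $k=2p2^{\ell_j}$. For $z\ge0$ define
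$$g_\beta(z)=\max_{Y\subseteq U_j}\big(z(Y)-\beta r(Y)\big),\qquad\Psi(z)=\int_k^{2k}g_\beta(z)\,d\beta.$$
(This is a water-level potential of the kind used in [HJPSZ24].)

**Claim 2.5.** *As a function of one coordinate $z_i=s>0$, $\Psi$ has a 1-Lipschitz derivative.*

*Proof.* Let $g(\beta)$ and $\hat g(\beta)$ be the maxima of $z(Y)-\beta r(Y)$ and $z(Y)-\beta r(Y+i)$ over sets $Y\not\ni i$. Put $a=g-\hat g\ge0$. Then $g_\beta(z)=g(\beta)+(s-a(\beta))^+$. So the derivative is the measure of $\{\beta\in[k,2k]:a(\beta)<s\}$.

The functions $g$ and $\hat g$ are continuous and piecewise linear. Take a $\beta$ that is a breakpoint of neither, with maximizers $Y$ and $\hat Y$. By submodularity, $Y\cup\hat Y$ is also a maximizer for $\hat g$. Hence
$$a'(\beta)=r(Y\cup\hat Y+i)-r(Y)\ge r(Y+i)-r(Y).$$
If the right side is $0$, then $a(\beta)=0$. So $a$ is nondecreasing, and its slope is at least $1$ wherever it is positive. The claim follows. ◀

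Let $z$ equal the outcome ($0$ or $1$) on elements whose coins have been tossed, and $y$ elsewhere. Initially $\Psi(z)=0$, because $y|_{U_j}\in k\mathcal P(M_j)$. By the claim, tossing the coin of $i\in U_j$ raises $\Psi$ in expectation by at most half the coin's variance, which is at most $y_i/2$.

When we stop, $\Psi(z)\ge k\,g_{2k}(\mathbf 1_{R\cap X})$. By the matroid union theorem, $g_{2k}(\mathbf 1_{R\cap X})$ is the size of $R\cap X\cap U_j$ minus its rank in the $2k$-fold union. This is exactly the number of its members that $M_j$ blocks. So that number has expectation at most $\mathbb E\,y(X\cap U_j)/(4p2^{\ell_j})$. Now sum over $j$, using $\sum_{j:\,i\in U_j}1/(4p2^{\ell_j})\le1/2$ for each $i$. ∎

A *$b$-balanced cross-monotone cost sharing* consists of numbers $\xi(S,i)\ge0$, for $i\in S$, that do not increase as $S$ grows and that satisfy $f(S)/b\le\sum_{i\in S}\xi(S,i)\le f(S)$.

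**Lemma 2.6.** *If $f$ has such a cost sharing, then $\mathbb E f(R(y))\le2b\mu$ for every $y\in Q$.*

**Proof.** Put $v_i=\mathbb E\,\xi(R(y)+i,\,i)$ and examine the requirements in decreasing order of $v_i$. Both $\xi(R+i,i)$ and the indicator that $i$ is unblocked are nonincreasing functions of the coins other than that of $i$. Cross-monotonicity, Harris's inequality and Lemma 2.4 give
$$\mu\ge\mathbb E\sum_{i\in R'}\xi(R',i)\ge\mathbb E\sum_{i\in R'}\xi(R,i)\ge\mathbb E\,v(R')\ge\frac12\sum_iy_iv_i\ge\frac{\mathbb Ef(R)}{2b}.\qquad∎$$

## 3 Nested Partitions of Matroids

We now prove Theorem 1.2. We split $S$ repeatedly, and a split of each current part into $L$ pieces adds $\log_2L$ bits to the labels. Each split divides every density by $L$, up to an *additive* error. Later splits shrink earlier errors, so the errors do not accumulate. When a matroid's density has become small, we replace the matroid by a sparse graph and separate the ends of each edge.

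**Lemma 3.1.** *Let $M_j$ be loopless matroids on subsets $U_j$ of a finite set $A$, where $A$ has density at most $k_j$ in $M_j$. Let tolerances $q_j>0$ satisfy $\sum_{j:\,i\in U_j}1/q_j\le1/4$ for every $i\in A$. For any integer $L\ge2$ there is a partition of $A$ into $L$ possibly empty parts with the following properties.*

(a) *Every part has density at most $k_j/L+q_j$ in $M_j$.*

(b) *If $k_j\le L$, every part carries a graph of maximum degree at most $2q_j$ whose stable sets are independent in $M_j$.*

(c) *If $L=2$, we may also prescribe a matching on $A$, and the two ends of each of its edges lie in different parts.*

**Lemma 3.2.** *Suppose the sums in Lemma 3.1 are at most $1/8$, and let $G$ be a graph on $A$ with maximum degree at most $\Delta\ge1$. Then $O(\log2\Delta)$ rounds of two-way splits, each satisfying (a) for the current densities, make every part stable in $G$.*

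We deduce the theorem first and prove the two lemmas afterwards.

**Proof of Theorem 1.2.** Let $h\ge2$ be an integer to be chosen, and put $P=ph$. For $g\ge1$, *group $g$* consists of the matroids with $(g-1)h\le d_j<gh$. Each element belongs to at most $P$ matroids of each group.

Phase $g=0,1,2,\dots$ produces bits $gh+1,\dots,(g+1)h$ of the labels. In every split of phase $g$, the matroids of group $g+i$, for each $i\ge1$, have tolerance $8P2^i$. Together they contribute at most $\sum_{i\ge1}P/(8P2^i)=1/8$ to the sums in Lemma 3.1. Phase 0 consists of $h$ two-way splits.

Consider the start of phase $g\ge1$ and a matroid of group $g$. Its initial density, at most $2^{gh}$, has been divided by $2^{gh}$. The errors made in phase $g-i$ add up to at most $2\cdot8P2^i$ at the end of that phase, because each split at least halves all earlier errors. They are then divided by $2^{(i-1)h}$. So each current part has density at most
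$$1+\sum_{i\ge1}16P\,2^i\,2^{-(i-1)h}\le1+64P\le65P.$$

Begin phase $g$ with an $L$-way split, where $L$ is the power of two in $[65P,130P)$. In this split give group $g$ the tolerance $8P$, which contributes the remaining $1/8$. By (b), each new part carries a graph of degree at most $16P^2$ whose stable sets are independent in every matroid of group $g$. Apply Lemma 3.2 to this graph, keeping only the matroids of later groups. All parts are now independent in group $g$.

This takes at most $C\log(2ph)$ bits, for an absolute constant $C$. Choose $h=O(\log2p)$ so that this is at most $h$, and fill the rest of the phase with two-way splits. A matroid of group $g$ is finished after $(g+1)h\le d_j+2h$ bits. So $H=2h$ suffices. ∎

The next proof uses the refinement step of [LOSZ18]. To our knowledge, the idea of passing from refined matroids to a conflict graph is due to Arndt et al. [AMPSZ26].

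**Proof of Lemma 3.1.** Take variables $x_{i,a}\in[0,1]$ for $i\in A$ and $a\in\{1,\dots,L\}$. Impose the equations $\sum_ax_{i,a}=1$, and $x_{u,a}+x_{v,a}=1$ for each prescribed edge $uv$. Start from $x\equiv1/L$.

For each $j$ and $a$, create a *live piece*: a copy of $M_j$ on the coordinates $U_j\times\{a\}$, with capacity $b=k_j/L$ and tolerance $q=q_j$. We maintain that the restriction of $x$ to each live piece $N$ lies in $b\,\mathcal P(N)$. Repeatedly apply the first rule that is applicable.

1. If a live piece has a coordinate equal to $0$, delete that coordinate from the piece.
2. If a live piece has at most $q$ fractional coordinates, *retire* it.
3. If a nonempty proper subset $X$ of a live piece $N$ is *tight*, meaning $x(X)=b\,r_N(X)$, replace $N$ by $N|X$ and $N/X$, with the same $b$ and $q$.
4. If $x$ is not integral, move its fractional coordinates in a nonzero direction that preserves the equations and the total of $x$ on every live piece. Stop when a coordinate becomes integral or a nonempty proper subset of a live piece becomes tight.

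Rule 3 keeps the invariant, since $x(Y)=x(X\cup Y)-x(X)\le b\,r_{N/X}(Y)$ for $Y$ disjoint from $X$.

To see that the direction in Rule 4 exists, let $\varphi>0$ be the number of fractional coordinates. An unmatched element with $s\ge2$ fractional coordinates has $s-1$ degrees of freedom. A matched pair with four fractional coordinates has one. So the equations leave at least $\varphi/4$ degrees of freedom. On the other hand, each live piece has more than $q$ fractional coordinates, and a coordinate lies in at most one piece for each $j$. By the hypothesis on the tolerances, there are fewer than $\varphi/4$ live pieces.

Integral coordinates never change, and pieces can be split only finitely often. So the process ends, with $x$ integral and all pieces retired. This defines the partition.

Fix a part $B$ and an index $j$. The corresponding retired pieces partition $B\cap U_j$. A union of independent sets, one from each piece, is independent in $M_j$, because Rules 1 and 3 preserve this property. It therefore suffices to prove (a) and (b) within one retired piece $N$.

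When $N$ was retired, all its coordinates were positive, so it has no loops. Let $I$ be the set of its coordinates that were equal to $1$ at that time. Then $I$ has density at most $b$, and $B\cap N$ consists of $I$ and at most $q$ further elements. Every nonempty $X\subseteq B\cap N$ thus has
$$|X|\le b\,r_N(X)+q\le(b+q)\,r_N(X).$$
This proves (a).

If $b\le1$, then $I$ is independent. Extend it to a basis $Z$ of $B\cap N$. For each of the at most $q$ elements $e\in(B\cap N)\setminus Z$, choose $z_e\in Z$ in the fundamental circuit of $e$. This is possible because $e$ is not a loop. Put one clique on all the elements $e$ and $z_e$; it has at most $2q$ vertices. A stable subset of $B\cap N$ lies in $Z$ or in some $Z-z_e+e$, and so is independent. This proves (b). Property (c) follows from the equations. ∎

The last proof follows the outline of Alon's bound on the strong chromatic number [A92]: reduce the degree by repeated halving, then remove one matching at a time.

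**Proof of Lemma 3.2.** Suppose that $\Delta$ exceeds a large constant $\Delta_0$. Color the vertices independently and uniformly with 128 colors. By the Chernoff bound, the probability that a given vertex has more than $\Delta/64$ neighbors of some one color is at most $128e^{-\Delta/384}$. Each such event is independent of all but $\Delta^2$ of the others. By the Lovász local lemma, some coloring avoids them all.

Now perform 128 rounds of two-way splits. In round $a$, for each vertex $v$ of color $a$, add the rank-one uniform matroid on the neighbors of $v$ in its current part, with tolerance $\Delta/8$. These matroids contribute at most $(\Delta/64)/(\Delta/8)=1/8$ to each sum, so Lemma 3.1 applies. After this round, $v$ has at most $\Delta/2+\Delta/8$ neighbors in its own part. So 128 rounds reduce the degree bound inside the parts to $5\Delta/8$.

Repeat until the degree is at most $\Delta_0$. The remaining edges split into at most $2\Delta_0$ matchings. By (c), one more round removes each matching. ∎

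## 4 Multistage Robust Set Cover

**Theorem 4.1.** *Set cover has an $O(\log m+\log n)$-planner.*

The argument resembles that of Grandoni et al. [GGL+13] for stochastic set cover. We buy the sets of cost zero at once, and so assume that costs are positive. Let $v_i$ be the cost of the cheapest set containing $i$. Singletons are admissible, so $v_i\le\mu$. Let $W$ denote the sum of $y_iv_i$ over the elements that are currently uncovered.

> While $W>0$, pick the set with the largest ratio $\eta$ of decrease in $W$ to cost.
>
> Let $F$ be the prefix of the picked sets that minimizes $c(F)+W$. Let $F_i$ be empty if $F$ covers $i$, and the cheapest set containing $i$ otherwise.

**Claim 4.2.** *At every step, $W/2\le\mu(2\eta+\ln m)$.*

*Proof.* Set $y$ to zero on the covered elements, and apply Lemma 2.4 with the weights $v_i$. Then $\mathbb E\,v(R')\ge W/2$. For each set $S$ of the system let $Y_S=v(R\cap S)/c(S)$. Since $R'$ has a cover of cost at most $\mu$, we get $v(R')\le\mu\max_SY_S$. Each $Y_S$ is a sum of independent $[0,1]$ variables and has mean at most $\eta$, so $\mathbb Ee^{Y_S}\le e^{2\eta}$. Jensen's inequality gives $\mathbb E\max_SY_S\le2\eta+\ln m$. ◀

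**Proof of Theorem 4.1.** Initially $W\le n\mu$. While $W>4\mu\ln2m$, the claim gives $\eta\ge W/(8\mu)$. A step from $W$ to $W'$ then costs at most
$$8\mu\,(W-W')/W\le8\mu\min\{1,\ln(W/W')\}.$$
So a prefix of cost at most $8\mu(1+\ln n)$ reaches $W\le4\mu\ln2m$. ∎

## 5 Multistage Robust Minimum Cut

Here the items are the edges of an undirected graph with root $\rho$. A requirement is a terminal that must be separated from $\rho$.

**Theorem 5.1.** *Minimum cut has a 36-planner.*

> Find a vertex set $X\not\ni\rho$ that minimizes $c(\partial X)+\sum_{i\notin X}y_if(\{i\})$.
>
> Let $F=\partial X$. Let $F_i$ be empty for $i\in X$, and a minimum $i$–$\rho$ cut otherwise.

The first step is a minimum cut computation, in which a new source has an arc of capacity $y_if(\{i\})$ to each terminal $i$. Let $\Phi$ be the value of this cut. It is also the value of the plan.

**Lemma 5.2.** *For every $y\in[0,1]^U$, we have $\Phi\le18\,\mathbb Ef(R(y))$.*

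The function $f$ is monotone and submodular, so its marginal values in a fixed order form a 1-balanced cross-monotone cost sharing. Lemmas 2.6 and 5.2 therefore imply the theorem. The grouping in the next proof plays the role of the redistribution argument in [GNR14].

**Proof of Lemma 5.2.** Let $x_i$ be the flow on the arc into $i$ in a maximum flow. Then $x(U)=\Phi$, and $x(Y)\le c(\partial Y)$ for every vertex set $Y\not\ni\rho$. Put $y'_i=x_i/f(\{i\})\le y_i$, with $0/0=0$.

We use the following theorem of Bang-Jensen, Frank and Jackson [BFJ95]. An Eulerian digraph with root $\rho$ contains arc-disjoint arborescences rooted at $\rho$, not necessarily spanning, such that the number of them containing a vertex $v$ equals the arc-connectivity from $\rho$ to $v$. Scale the costs to integers, and replace each edge $e$ by $c_e$ arcs in each direction. We obtain trees containing $\rho$ such that terminal $i$ lies in $f(\{i\})$ of them and edge $e$ lies in at most $2c_e$.

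In each tree take a closed walk from $\rho$ that uses every edge twice, and list the terminals in order of first visit. Cut this list into consecutive blocks with $y'$-mass in $[1,2)$, followed possibly by a last block of mass less than $1$. Assign to each block the portion of the walk from its first terminal to its last. For the light last block, extend this portion to the end of the walk. The portions are disjoint.

Let $Y\supseteq R(y)$ be a vertex set with $\rho\notin Y$ and $c(\partial Y)=f(R(y))$. For a block $B$, let $\chi_B$ count the crossings of $\partial Y$ by its portion. Suppose that $B$ meets $R(y)$. Then $B\subseteq Y$ or $\chi_B\ge1$, and for a light block the latter always holds. In either case,
$$y'(B\cap Y)+2\chi_B\ge\max\{y'(B),1\}.$$
The block meets $R(y)$ with probability at least $1-e^{-y'(B)}\ge\frac12\min\{y'(B),1\}$. Hence
$$\mathbb E[y'(B\cap Y)+2\chi_B]\ge y'(B)/2.$$

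Sum over all blocks of all trees. The right sides add up to $\Phi/2$. The terms $y'(B\cap Y)$ add up to $x(Y)\le c(\partial Y)$, and the $\chi_B$ add up to at most $4c(\partial Y)$. So $\Phi/2\le9\,\mathbb Ef(R(y))$. ∎

## 6 Multistage Robust Steiner Tree and Forest

A requirement is now a pair of vertices to be connected. Rooted Steiner tree is the case in which every pair contains the root.

**Theorem 6.1.** *Steiner forest has a 20-planner.*

We use two known results.

- The function $f$ has a 2-balanced cross-monotone cost sharing [KLS05].
- The primal-dual algorithm returns a forest $\mathcal A(S)$ of cost at most $2f(S)$ and admits 3-strict cost shares [FKLS10]. In particular, $\sum_{i\in S}d(i\mid\mathcal A(S-i))\le3f(S)$, where $d(i\mid F)$ is the distance between the two vertices of pair $i$ once $F$ is contracted.

The planner is the sample-and-augment algorithm of [GKPR07].

> Draw $R=R(y)$ and let $F=\mathcal A(R)$. Let $F_i$ be a shortest path for pair $i$ once $F$ is contracted.

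**Proof.** The set $R-i$ is independent of the coin of $i$, and $c(F_i)\le d(i\mid\mathcal A(R-i))$. So for every $y\in[0,1]^U$ the expected value of the plan is at most
$$2\,\mathbb Ef(R)+\mathbb E\sum_{i\in R}d(i\mid\mathcal A(R-i))\le5\,\mathbb Ef(R).\tag{2}$$
For $y\in Q$, Lemma 2.6 bounds this by $20\mu$. ∎

## 7 Multistage Robust Covering from Online Algorithms

An online algorithm is *$\alpha$-competitive* if its expected cost is at most $\alpha f(S)$ whenever the requirements of $S$ arrive in a fixed order.

**Theorem 7.1.** *A polynomial-time $\alpha$-competitive online algorithm yields an $O(\alpha)$-planner.*

For example, the algorithms of [AAABN06] give polylogarithmic ratios for multicut and group Steiner tree when $p$ is constant.

As in [FJMM07, GNR16], we use the online algorithm to find expensive requirements. Suppose first that it is deterministic. The *quote* of $i$ is the least amount, over all states of the algorithm so far, that it would have paid had $i$ arrived next.

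> Run the sampling process of Section 2. Always examine the unexamined $i$ with the highest quote. Let $v_i$ be this quote, and let $F_i$ be the corresponding purchase.
>
> If $i$ joins $R'$, give it to the online algorithm.
>
> At the end, let $F$ be everything that the algorithm has bought.

**Proof.** Quotes only decrease, so the weights $v_i$ are nonincreasing in the order of examination. The set $F$ contains every earlier state, so $F\cup F_i$ covers $i$. The algorithm pays at least $v_i$ for each $i\in R'$, and $R'$ is admissible. By Lemma 2.4,
$$\tfrac12\,\mathbb E\sum_iy_iv_i\le\mathbb E\,v(R')\le\mathbb E\,c(F)\le\alpha\mu.$$
So the expected value of the plan is at most $3\alpha\mu$.

Now let the algorithm be randomized. Run it once on each singleton, and let $\Gamma$ be the total cost of these solutions, so that $\mathbb E\Gamma\le n\alpha\mu$. Modify the algorithm so that, when its cost is about to exceed $\Gamma$, it buys all these solutions and stops. This at most doubles its cost, and caps the cost at $2\Gamma$.

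Run $n^4$ independent copies of the modified algorithm. There are at most $(n+1)^n$ orderings of admissible sets. By Hoeffding's inequality, the maximum over these orderings of the copies' average cost has expectation at most $2\alpha\mu+O(\mathbb E\Gamma/n)=O(\alpha\mu)$. With their coins fixed, the copies act as one deterministic algorithm whose cost is the average. The argument above applies to this algorithm, and produces the uniform mixture of the copies' plans. ∎

## Appendix A: Other Kinds of Information

### A.1 Demands That Arrive Along the Way

Suppose that on day $t\ge1$ the adversary also names a set $D_t\subseteq A_t$ that must be covered that same day, and that nothing else has to be covered. Let $A_t\in\Omega_t$ and $D_t\in\Gamma_t$, where each of these families is an intersection of matroids.

Create a copy $(i,s)$ of requirement $i$ for every day $s$ on which $i$ can be demanded. A matroid of $\Omega_t$ acts on the copies with $s\ge t$, where copies of the same requirement are parallel. A matroid of $\Gamma_t$ acts on the copies with $s=t$. Let $p$ be the overlap of this system.

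**Theorem A.1.** *The randomized guarantees of Theorem 1.1 hold in this model, with $nT$ in place of $n$.*

**Proof.** Define $Q$ and $\mu$ on the copies. In the proof of Lemma 2.2, consider the copies whose labels match the current prefix. Let $A_t$ consist of the requirements that have such a copy with $s\ge t$, and let the demanded set consist of those that have one with $s=t$. The rest of that proof is unchanged.

Apply Lemma 2.3 to the copies. In each plan, give all copies of $i$ the cheapest of their sets, which we call $F_i$. They then have a common weight $w_i$. Solve (1). For $j=0$, and for each matroid $j$ that comes from some $\Omega_t$, put $u^j_i=\max_sw^j_{(i,s)}$.

Draw $\theta_i$ uniformly from $[0,w_i]$. The date of $i$ is the first day, if any, on which $u^0_i$ plus the $u^j_i$ of all days so far reaches $\theta_i$. Buy $F$ on day 0. Buy $F_i$ on the date of $i$ if $i$ is then active, or when $i$ is demanded if that comes first.

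The expected cost of purchases made on dates is at most the terms of (1) for $j=0$ and for the families $\Omega_t$, because $u^j(A_t)\le h_j(w^j)$. If $i$ is first demanded on day $s$, the probability that its date has not yet come is at most $\sum_jw^j_{(i,s)}/w_i$, where the sum is over the matroids of $\Gamma_s$. So the remaining terms of (1) pay for the purchases made on demand. ∎

For cardinality bounds on both $A_t$ and $D_t$, we can let the bounds count copies instead of treating them as parallel. The bounds of one epoch then form a single laminar matroid, whose polytope is the intersection of theirs. The same proof applies with $p=1$, for arbitrary prices.

### A.2 Independent Stochastic Demands

Now suppose that each requirement follows its own explicitly given finite Markov chain, from a known initial state. The chains are independent and are observed daily. A requirement must be covered on any day on which its chain is in a *demand state*. We minimize the expected cost.

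**Theorem A.2.** *For any $T$ and any prices, this problem has a polynomial-time 10-approximation for Steiner forest and a 36-approximation for minimum cut.*

**Proof.** Put $n_t=2^{\ell(t+1)-\ell(t)}$ and fix a requirement $i$. Define $a_t(\sigma)=1$ for demand states $\sigma$. For other states define
$$a_T(\sigma)=0,\qquad a_t(\sigma)=\min\{1,\ n_t\,\mathbb E[a_{t+1}\mid\sigma]\}.$$
Let $y_i$ be the value of $a_0$ at the initial state.

Take the plan for $y$ from Section 5 or 6. Buy $F$ on day 0, and buy $F_i$ on the first day with $a_t=1$. By backward induction, the expected price multiplier paid for $F_i$ is at most $y_i$. So the strategy costs at most the value of the plan. By (2) and Lemma 5.2, it suffices to show that $\mathbb Ef(R(y))\le2\,\mathsf{Opt}$.

Take the tree in which each node at depth $t<T$ has $n_t$ children. Independently for each $i$, we label its nodes with states so that the labels along any fixed root-leaf path have the law of chain $i$.

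Give the root a token with probability $y_i$. A token stops at a demand state. From any other state $\sigma$ it moves to a uniformly random child, and that child receives state $\sigma'$ with probability proportional to $\Pr[\sigma'\mid\sigma]\,a_{t+1}(\sigma')$.

Let $q$ be the probability that a node gets the token, conditioned on the states along its path from the root. We maintain $q\le a_t(\sigma)$. Under the same conditioning, a given child of a non-demand node gets both the token and the state $\sigma'$ with probability
$$\frac{q}{n_t}\cdot\frac{\Pr[\sigma'\mid\sigma]\,a_{t+1}(\sigma')}{\mathbb E[a_{t+1}\mid\sigma]}\le\Pr[\sigma'\mid\sigma]\,a_{t+1}(\sigma').$$
(If the denominator vanishes, then $q=0$.) Since $a_{t+1}\le1$, children without the token can be given the residual distribution that makes the overall transition law correct. The displayed bound also preserves the invariant.

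A token visits only states with $a_t>0$, so it ends at a demand state. Hence the set of requirements demanded somewhere in the tree contains a set distributed as $R(y)$. Run an optimal strategy along all paths, and let $\phi_t$ be its purchase on day $t$. The union of its purchases covers this set, and has expected cost at most $\sum_t2^{\ell(t)}\mathbb E\,c(\phi_t)\le2\,\mathsf{Opt}$. ∎

## Appendix B: Two Bad Examples

In both examples, each requirement is covered only by its own item, which has cost 1.

### B.1 The Overlap Matters

**Theorem B.1.** *Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no polynomial-time $O(p^{1/2-\varepsilon})$-approximation for any $\varepsilon>0$.*

**Proof.** Let $\delta=\varepsilon/2$. Under this assumption, it is hard to distinguish $n$-vertex graphs with stability number at most $n^\delta$ from those with chromatic number at most $n^\delta$ [FK98]. Let the vertices be the requirements. For each edge $uv$, create a day with price $\sqrt n$ and constraint $|A_t\cap\{u,v\}|\le1$. Then $p\le n$.

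Suppose that a strategy has ratio at most $n^{1/2-\delta}/4$ and buys $x$ items on day 0 in expectation. In the first case $\mathsf{Opt}\le n^{1/2+\delta}$, so $x\le n/4$. In the second case, showing a random color class on every day costs the strategy at least $n^{1/2-\delta}(n-x)$. Since $\mathsf{Opt}\le n$, this forces $x\ge3n/4$. Estimating $x$ distinguishes the two cases. ∎

### B.2 Deterministic Strategies Pay for the Horizon

**Theorem B.2.** *There are instances with $p=1$ and $T=\Theta(\sqrt{\log n})$ on which any deterministic strategy that makes $\mathrm{poly}(n)$ independence queries pays $\Omega(T)$ times the deterministic optimum.*

**Proof.** Let $K=2^{3T}$, $N=K^{2T}$, $\lambda_t=K^t$ and $k_t=N/K^t$. A *type* is a subset of $\{1,\dots,T\}$, and it is *real* if it has at least $T/4$ members. At most an $e^{-T/8}$ fraction of the types are not real. Create $TN$ requirements of each real type, and let $P_t$ consist of those whose type contains $t$.

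Give each requirement a hidden date, chosen independently and uniformly from its type. Let $X_t\subseteq P_t$ consist of the requirements with date $t$. The family $\Omega_t$ is the laminar matroid
$$|A\cap P_t|\le k_t,\qquad|A\cap X_t|\le8k_t/T.$$
Buying $A_t\cap X_t$ on day $t$ is a deterministic strategy of cost at most $8N$.

We answer all queries, and choose the scenarios, as though the second constraint were absent. A fixed set that obeys the first constraint violates the second with probability at most $e^{-k_t/T}$, and $k_t\ge n^{1/3}$. So almost every choice of hidden dates is consistent with the whole run.

The adversary keeps a family of *live* types, initially all of them. Types that are not real stay live forever. On day $t\ge1$ it chooses a measure $\nu$ of total mass at most 1 on the live types containing $t$. From the active requirements not yet bought, it shows:

- $Tk_t$ of each live real type that does not contain $t$;
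- $\lceil k_t(\nu(\sigma)+2^{-T})/4\rceil$ of each live real type $\sigma$ that contains $t$.

This obeys the first constraint. A type *dies* when at least half of its shown requirements are bought, and this applies on day 0 as well. A surviving type retains at least $k_t2^{-T}/8\ge Tk_{t+1}$ requirements, which suffices for the next day.

If a type that does not contain $t$ dies on day $t\ge0$, the strategy pays at least $TN/2$ and we are done. Otherwise, let $\varepsilon_t$ be the $\nu$-mass of the types that die on day $t$. The strategy pays at least $N\varepsilon_t/8$ that day. It remains to choose $\nu$ so that $\sum_t\varepsilon_t=\Omega(T)$.

Let $m_t(Z)$ be the fraction of the types disjoint from $Z$ that are live after day $t$. It is positive, because the empty type is live. With $\theta=1/16$, define
$$W_t=\sum_{Z\subseteq\{t+1,\dots,T\}}\frac{\theta^{|Z|}}{m_t(Z)}.$$
Then $W_0=(1+\theta)^T\le e^{T/16}$. All real types die by the end, so $W_T\ge e^{T/8}$.

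On day $t$, for $Z\subseteq\{t+1,\dots,T\}$, write $m_{t-1}(Z)=(a_Z+b_Z)/2$, where $a_Z=m_{t-1}(Z+t)$. Define $\nu$ by picking $Z$ with probability proportional to $\theta^{|Z|+1}/a_Z$, and then a uniformly random live type that contains $t$ and avoids $Z$, if there is one. If a fraction $\varepsilon_Z$ of these types die, convexity gives
$$\frac1{m_t(Z)}=\frac2{a_Z+(1-\varepsilon_Z)b_Z}\le\frac1{m_{t-1}(Z)}+\frac{2\varepsilon_Z}{a_Z}.$$
The weights $\theta^{|Z|+1}/a_Z$ sum to at most $W_{t-1}$. Hence $W_t\le(1+2\varepsilon_t/\theta)\,W_{t-1}$. Comparing $W_0$ with $W_T$ gives $\sum_t\varepsilon_t\ge T/512$. ∎
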